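\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\DeclareMathOperator{\Sec}{Sec}
\DeclareMathOperator{\Vx}{Vert}
\DeclareMathOperator{\loc}{loc}
\DeclareMathOperator{\dv}{div}

\title{\textbf{Defective Surfaces in Arbitrary Characteristic}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
We determine the dimension of every secant variety of every projective surface over an algebraically closed field. In particular, the Palatini--Terracini classification of defective surfaces holds in all characteristics, although Terracini's Lemma does not. We deduce this from a description, in any dimension, of the varieties for which two consecutive proper secant varieties differ in dimension by two. The classification of defective threefolds fails in every positive characteristic.
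\end{abstract}

\section{Introduction}

Let $K$ be an algebraically closed field of characteristic $p\geq 0$, and let $X\subseteq\PP^N$ be a reduced and irreducible variety over $K$ that spans $\PP^N$. No assumption is made on its singularities. The secant variety $\Sec_k(X)$ is the closure of the union of the linear spaces spanned by $k$ points of $X$. One calls $X$ \emph{$k$-defective} if $\dim\Sec_k(X)<\min\{N,\,k\dim X+k-1\}$.

Suppose that $X$ is a surface. Let $r=r(X)\geq 1$ be the largest integer such that some linear projection maps $X$ onto a curve that spans $\PP^r$. The $k$th secant variety of that curve has dimension at most $2k-1$. Together with the parameter count, this gives
\begin{equation}\label{eq:bound}
\dim\Sec_k(X)\;\leq\;\min\{\,N,\;\;3k-1,\;\;N-r+2k-1\,\}.
\end{equation}
We write $\nu_2$ for the quadratic Veronese embedding. Our main result says that surfaces behave in the same way in all characteristics, while threefolds do not.

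\begin{theorem}\label{thm:main}
\begin{enumerate}
\item[(1)] Equality holds in \eqref{eq:bound} for every surface $X$ and every $k$, unless $X$ is projectively equivalent to $\nu_2(Y)$ for a surface $Y$ of degree $k-1$ that spans $\PP^k$. In that case $N=3k-1$ and $\dim\Sec_k(X)=3k-2$.
\item[(2)] Let $p>0$ and $k\geq2$. There are threefolds of arbitrarily large degree spanning $\PP^{4k}$ that are $k$-defective but not $(k-1)$-defective, and whose $k$th secant variety is not a cone. Over $\CC$, a threefold with these properties has degree at most $8(k-1)$.
\end{enumerate}
\end{theorem}

Over $\CC$, part (1) is a form of the classification of defective surfaces. This is due to Severi \cite{Sev} for $k=2$, and to Palatini \cite{Pal} and Terracini \cite{Ter} for all $k$. Chiantini and Ciliberto \cite{CC1} gave a modern proof. The classification was also revisited in an unpublished report of Dale \cite{Da2}, which we have not seen. In arbitrary characteristic, it is known that curves are never defective \cite{Adl}, and Dale \cite{Da3} extended Severi's theorem. We know of no classification for $k\geq3$ when $p>0$. The degree bound in part (2) is read off from the lists of complex defective threefolds found by Scorza \cite{Sco} and by Chiantini and Ciliberto \cite{CC2}.

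The classical proof starts from Terracini's Lemma, which identifies the general tangent space of $\Sec_k(X)$ with the span of $k$ tangent spaces of $X$. It continues with the contact loci of tangent hyperplanes and with the Castelnuovo--Humbert theorem on involutions. These tools depend on generic smoothness. When $p>0$, Terracini's Lemma can fail already for curves \cite{Da1}. Example~\ref{ex:additive} shows surfaces for which $k$ tangent planes span at most a $\PP^{k+1}$, although $\Sec_k(X)$ has dimension $3k-1$.

We work with entry loci and transcendence degrees in place of contact loci. The argument applies in any dimension. By a lemma of Palatini, $\dim\Sec_k(X)\geq\dim\Sec_{k-1}(X)+2$ as long as $\Sec_k(X)\neq\PP^N$. The next theorem describes the case of equality.

\begin{theorem}\label{thm:growth}
Let $X\subset\PP^N$ have any dimension, let $k\geq2$, and suppose that
\[
\dim\Sec_k(X)\;=\;\dim\Sec_{k-1}(X)+2\;<\;N .
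\]
Let $\bar X$ be the projection of $X$ from the (possibly empty) vertex of $\Sec_k(X)$. Then either
\begin{enumerate}
\item[(a)] $\bar X$ is a curve, or
\item[(b)] $\bar X$ is projectively equivalent to $\nu_2(Y)$ for a variety $Y$ of dimension at least two that spans $\PP^k$, and $\Sec_k(\bar X)$ is the hypersurface of singular symmetric $(k+1)\times(k+1)$ matrices in the span of $\nu_2(Y)$.
\end{enumerate}
\end{theorem}

Section 2 contains the proof of Theorem~\ref{thm:growth}. In Section 3 we derive the first part of Theorem~\ref{thm:main} and apply it to monomial surfaces. Section 4 constructs the threefolds in the second part and ends with an open problem.

\section{Secant Varieties of Minimal Growth}

Set $V=K^{N+1}$. In this section a \emph{cone} is an irreducible closed subvariety of $V$ that is stable under scalars. The sum of two cones is the closure of the set of sums of their points. We write $\hat X$ for the cone over $X$. The sum $S_k$ of $k$ copies of $\hat X$ is the cone over $\Sec_k(X)$, and we put $s_k=\dim S_k$. The \emph{vertex} of a cone $S$ is the linear subspace
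\[
\Vx(S)\;=\;\{\,v\in V: S+v\subseteq S\,\}.
\]
The following form of Palatini's lemma holds in all characteristics; see \cite{Adl}.

\begin{lemma}\label{lem:pal}
If $S$ and $Z$ are cones with $\dim(S+Z)\leq\dim S+1$, then $Z\subseteq\Vx(S+Z)$.
\end{lemma}

\begin{proof}
This is clear if $Z\subseteq\Vx(S)$. Otherwise, the points $y\in Z\setminus\Vx(S)$ are dense in $Z$. For such a point, the cone $S+Ky$ is larger than $S$, so it equals $S+Z$. Hence $y\in\Vx(S+Z)$.
\end{proof}

It follows that $s_k\geq s_{k-1}+2$ whenever $S_k\neq V$. For a curve we get $s_k=\min\{2k,N+1\}$.

Let $X$ be as in Theorem~\ref{thm:growth} and put $A=\Vx(S_k)$. Passing to $V/A$ lowers $s_k$ by $\dim A$, and it lowers $s_{k-1}$ by at most $\dim A$. By Lemma~\ref{lem:pal}, the variety $\bar X$ again satisfies the hypothesis of the theorem, and its $k$th secant cone has vertex $0$. It is not a point, because $S_k/A\neq V/A$. We may therefore assume for the rest of this section that
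\begin{equation}\label{eq:standing}
n:=\dim X\geq2,\qquad k\geq 2,\qquad s_k=s_{k-1}+2\leq N,\qquad \Vx(S_k)=0 .
\end{equation}

We use generic points in the sense of Weil \cite{Weil}. Fix an algebraically closed field $\Omega$ of infinite transcendence degree over $K$. Points and subvarieties may now have coordinates in $\Omega$. For a finite tuple $a$ of affine or projective points, $K_a$ denotes the algebraic closure of $K(a)$ in $\Omega$. The words ``defined over $a$'' mean ``defined over $K_a$''. The \emph{locus} $\loc(a/b)$ is the smallest variety defined over $b$ that contains $a$. It is irreducible, and we call $a$ a \emph{generic point of it over $b$}. Its dimension $\dim(a/b)$ is the transcendence degree of $K_{a,b}$ over $K_b$. We omit $b$ when it is empty. The tuples $a$ and $b$ are \emph{independent over $c$} if $\dim(a/b,c)=\dim(a/c)$. We need four standard facts.
\begin{enumerate}
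\item[(G1)] $\dim(a,b/c)=\dim(a/b,c)+\dim(b/c)$.
\item[(G2)] Every variety has a smallest field of definition. If $a$ and $b$ are independent over $c$, then $K_{a,c}\cap K_{b,c}=K_c$. So a variety defined over $(a,c)$ and over $(b,c)$ is defined over $c$.
\item[(G3)] Two generic points of one variety over $b$ are conjugate under $\mathrm{Aut}(\Omega/K_b)$.
\item[(G4)] Let $D\subset X$ be a prime divisor that is not defined over $a$. Then $D$ lies in no proper closed subset of $X$ that is defined over $a$.
\end{enumerate}
The last fact holds because the components of such a subset are defined over $a$.

Let $x=(x_1,\ldots,x_k)$ be a tuple of independent generic points of $\hat X$, and let $\xi_j$ be this tuple with $x_j$ omitted. Then
\[
z=x_1+\cdots+x_k\qquad\text{and}\qquad z_j=z-x_j
\]
are generic points of $S_k$ and $S_{k-1}$. They are smooth points, since $K$ is perfect. We regard the tangent spaces $T=T_zS_k$ and $\Lambda_j=T_{z_j}S_{k-1}$ as linear subspaces of $V$. Their dimensions are $s_k$ and $s_k-2$, and they need not be spanned by tangent spaces of $\hat X$. The inclusion $S_{k-1}+x_j\subseteq S_k$ gives $\Lambda_j\subset T$. We shall study the following components of the entry locus of $z$:
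\[
D_i\;=\;\loc([x_i]/z)\;\subseteq\;X\qquad\text{for } i=1,\ldots,k.
\]

\begin{lemma}\label{lem:entry}
Each $D_i$ is a prime divisor on $X$, and its cone $\hat D_i$ lies in $T$.
\end{lemma}

\begin{proof}
By (G1) we have $\dim(x_i/z)=(n+1)+s_{k-1}-s_k=n-1$. If $x_i$ were not algebraic over $(z,[x_i])$, then its locus over this pair would be the line $\Omega x_i$. The condition $z-y\in S_{k-1}$ would then hold for all $y$ on that line, including $y=0$. But $z\notin S_{k-1}$. Hence $\dim([x_i]/z)=n-1$.

The line $z+\Omega x_i$ lies in $S_k$, so $x_i\in T$. Since $T$ is defined over $z$, it contains $\hat D_i$.
\end{proof}

Let $\pi_j$ be the linear projection from $\PP(\Lambda_j)$. It is defined over $z_j$.

\begin{lemma}\label{lem:proj}
The image of $X$ under $\pi_j$ is a curve. Each $D_i$ either lies in $\PP(\Lambda_j)$ or is mapped to a point by $\pi_j$.
\end{lemma}

\begin{proof}
Let $v\in\Lambda_j$ and $y\in\hat X$. There is a formal arc $\gamma(t)=z_j+tv+O(t^2)$ on $S_{k-1}$, and the arc $\gamma(t)+ty$ lies on $S_k$. Hence $v+y$ lies in the tangent cone of $S_k$ at $z_j$, which has dimension $s_k=\dim\Lambda_j+2$. So the image of $\hat X$ in $V/\Lambda_j$ has dimension at most two. This image spans $V/\Lambda_j$, which has dimension at least three. Therefore $\pi_j(X)$ is a curve, and it meets the line $\PP(T/\Lambda_j)$ in a finite set. Now apply Lemma~\ref{lem:entry}.
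\end{proof}

For a generic point $y$ of $\hat X$ over $\xi_j$, we put $F_j(y)=\loc([y]/z_j,\pi_j(y))$. This is a prime divisor, by Lemma~\ref{lem:proj}. By (G3), all divisors $F_j(y)$ are conjugate over $\xi_j$. We observe:
\begin{equation}\label{eq:member}
\text{if $D_i$ is not defined over $\xi_j$, then $D_i=F_j(y)$ for some $y$.}
\end{equation}
Indeed, let $y$ be generic in $\hat D_i$ over $x$. By (G4), it is generic in $\hat X$ over $\xi_j$, and $D_i\not\subseteq\PP(\Lambda_j)$. So $\pi_j(y)=\pi_j(D_i)$ is a point defined over $x$. Then $F_j(y)$ is defined over $x$ and contains $[y]$, so it equals $D_i$.

This applies to $i=j$, because $[x_j]\in D_j$ is generic in $X$ over $\xi_j$. In that case the point $\pi_j(D_j)$ is $c_j:=\pi_j(x_j)$, and we obtain
\begin{equation}\label{eq:Dj}
D_j\;=\;F_j(x_j)\;=\;\loc([x_j]/z_j,c_j).
\end{equation}

The next statement replaces the dichotomy between reducible and irreducible contact curves in the classical proof \cite{CC1}.

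\begin{proposition}\label{prop:dichotomy}
Either each $D_i$ is defined over $[x_i]$, or $D_1=\cdots=D_k$.
\end{proposition}

\begin{proof}
Every permutation of $x_1,\ldots,x_k$ extends to an automorphism of $\Omega$ over $K$, which permutes the $D_i$ accordingly. So $D_i$ is defined over $\xi_j$ either for all pairs $i\neq j$ or for none.

In the first case $D_i$ is defined over $x_i$, by (G2). It is also defined over $(\xi_i,[x_i])$, by \eqref{eq:Dj}. Since $x_i$ and $\xi_i$ are independent over $[x_i]$, it is defined over $[x_i]$.

In the second case, let $i\neq j$. By \eqref{eq:member} and \eqref{eq:Dj}, some automorphism of $\Omega$ fixes $\xi_j$ and takes $D_i$ to $D_j$. It fixes the point $[x_i]\in D_i$, and so $[x_i]\in D_j$. But $D_j$ is defined over $z$. Hence it contains $\loc([x_i]/z)=D_i$.
\end{proof}

The first alternative produces a vertex. The principle behind this, that a stationary dimension increment forces a vertex, goes back to \AA dlandsvik \cite{Adl}.

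\begin{lemma}\label{lem:equal}
Under the assumptions \eqref{eq:standing}, we have $D_1=\cdots=D_k$.
\end{lemma}

\begin{proof}
Suppose that each $D_i$ is defined over $[x_i]$. Let $b_i$ generate its field of definition, and put $b=(b_1,\ldots,b_k)$. Then $b_i$ is algebraic over $[x_i]$ and over $z$. Hence $x_i$ is generic in $\hat D_i$ over $b_i$, and $\dim(b_i)=1$. The pairs $(x_i,b_i)$ are independent. So $z$ is generic in the cone $J=\hat D_1+\cdots+\hat D_k$ over $b$, and $z_j$ is generic in $J_j=\sum_{i\neq j}\hat D_i$ over $(b_i)_{i\neq j}$. By (G1),
\[
\dim J\,=\,s_k-k\qquad\text{and}\qquad \dim J_j\,\geq\, s_{k-1}-(k-1)\,=\,\dim J-1 .
\]
Lemma~\ref{lem:pal} gives $\hat D_j\subseteq\Vx(J)$ for all $j$. Thus $J$ is the linear space $P_1+\cdots+P_k$, where $P_i$ is the span of $\hat D_i$. Moreover, each $P_j$ meets the sum of the other $k-1$ spaces in a subspace of codimension at most one in $P_j$.

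Let $(y,P)$ be a conjugate of $(x_1,P_1)$ that is independent of $x$. By symmetry, the space
\[
A_j\;=\;P\cap\textstyle\sum_{i\neq j}P_i
\]
has codimension at most one in $P$, for $j=1,\ldots,k$. It lies in $P\cap J$. We have $P\cap J\neq P$, because $J\subseteq S_k$ is a proper subspace of $V$ and $y$ is generic in $\hat X$ over $x$. So $P\cap J=A_j$ for all $j$. This space is defined over $(\xi_j,y)$ for all $j$, and hence over $y$, by (G2). It is not zero, since $\dim P\geq n\geq2$.

Choose $0\neq a\in P\cap J$ with coordinates in $K_y$. Write $a=\sum_\nu\gamma_\nu a_\nu$, where the $a_\nu\in K^{N+1}$ are nonzero and the $\gamma_\nu\in K_y$ are linearly independent over $K$. The fields $K_x$ and $K_y$ are linearly disjoint over $K$, and $J$ is defined over $x$. Hence $a_1\in J$, and $z+a_1\in J\subseteq S_k$. As $z$ is generic in $S_k$, we get $a_1\in\Vx(S_k)$. This contradicts \eqref{eq:standing}.
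\end{proof}

We write $D=D(x)$ for the common divisor, $\Pi$ for the span of $\hat D$, and $b$ for a tuple that generates the field of definition of $D$. By \eqref{eq:Dj}, and since $D$ is not defined over $\xi_k$,
\begin{equation}\label{eq:bz}
\dim(b/z_k)\;=\;1 .
\end{equation}

\begin{lemma}\label{lem:span}
The points $x_1,\ldots,x_k$ are independent generic points of $\hat D$ over $b$, and $\dim(b)=k$. Moreover, $z\in\Pi\subseteq S_k$ and $\dim\Pi=s_k-k$.
\end{lemma}

\begin{proof}
By \eqref{eq:Dj} we have $\dim(x_j/\xi_j,b)\geq\dim(x_j/\xi_j,c_j)=n$ for every $j$. This proves the first claim. Since $b$ is algebraic over $z$, it follows that $\dim(b)=k(n+1)-kn=k$. Over $b$, the points $z$ and $z_k$ are generic in the sums of $k$ and of $k-1$ copies of $\hat D$. By (G1) and \eqref{eq:bz}, these two sums have dimensions $s_k-k$ and $s_{k-1}+1-k$, which differ by one. By Lemma~\ref{lem:pal}, the first sum is a linear space, so it equals $\Pi$.
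\end{proof}

We next show that the conjugates of $D$ form a linear system. Let $\tilde X$ be the normalization of $X$. By (G4), $D$ is not contained in the singular locus of $X$, so we can view it as a Weil divisor on $\tilde X$.

\begin{lemma}\label{lem:pencil}
Let $E=K_{\xi_k}$. There is a function $t\in E(X)$ with the following property. For every $\tau\in\Omega\setminus E$, the divisor of zeros of $t-\tau$ on $\tilde X$ is a conjugate of $D$ over $E$, with multiplicity one. For $\tau=t(x_k)$ it equals $D$.
\end{lemma}

\begin{proof}
Consider the function field over $E$ of the curve $\pi_k(X)$. Its algebraic closure in $E(X)$ is the function field of a smooth projective curve $B$. Let $f:X\dashrightarrow B$ be the corresponding map. The field $E(B)$ has transcendence degree one over the perfect field $E$, and it is algebraically closed in $E(X)$. In this situation $E(X)$ is separable over $E(B)$, and the generic fibre of $f$ is geometrically integral \cite[Chapter 7]{Bad}. By \eqref{eq:Dj}, $D$ is the closure of the fibre over the generic point $f(x_k)$ of $B$.

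The divisor $D$ contains $[x_1]$, which is a smooth $E$-rational point of $X$. A rational map to a curve of positive genus is regular at all smooth points. If $B$ had positive genus, then $f(x_k)=f(x_1)$ would be $E$-rational, which is false. So $B\simeq\PP^1$, and we take a generator $t$ of $E(B)$. For $\tau\notin E$, no component of the divisor of zeros of $t-\tau$ is defined over $E$. By (G4), this divisor is the closure of a generic fibre of $f$.
\end{proof}

Thus the linear equivalence class of $D(x)$ does not change if we replace $x_k$ by another generic point over $\xi_k$. By symmetry, the same holds for each $x_j$. Hence $D(x)$ is linearly equivalent to $D_0:=D(x')$, where $x'$ is a conjugate of $x$ that is independent of $x$.

Our goal is to prove that $s_k=N$ and that the following holds:
\begin{equation}\label{eq:goal}
\begin{minipage}{0.82\textwidth}
there is a symmetric $(k+1)\times(k+1)$ matrix $M$ of linear forms whose entries span $V^*$, whose $2\times2$ minors vanish on $X$, and with $\det M\neq0$.
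\end{minipage}
\end{equation}
This is a system of equations and inequations over $K$ for the coefficients of $M$. By the Nullstellensatz, it is enough to solve it over an extension of $K$. We therefore replace $K$ by $K_{x'}$. This changes neither \eqref{eq:standing} nor the divisor $D$, and now $D_0$ is defined over $K$.

Let $L=H^0(\tilde X,\mathcal O(D_0))\subset K(X)$. For $u\in\PP(L)$ we write $D_u=D_0+\dv(u)$, and we use the same letter for a function that represents $u$. Let $u$ be the point of $\PP(L)$, with coordinates in $\Omega$, for which $D=D_u$. Then $K_u=K_b$.

\begin{lemma}\label{lem:linear}
The locus of $u$ is a linear space $\PP(U)$ of dimension $k$. There is a generic point $u'$ of $\PP(U)$ over $u$ such that $\dim(u'/x)\geq1$ and $x_1,\ldots,x_{k-1}\in\hat D_{u'}$.
\end{lemma}

\begin{proof}
The variety $\mathcal C=\loc(u)$ has dimension $k$, by Lemma~\ref{lem:span}. The conjugates of $D$ in Lemma~\ref{lem:pencil} correspond to the functions $u\cdot(t-\tau)/(t-t(x_k))$. These are dense in a line of $\PP(L)$, so this line lies in $\mathcal C$. Take $\tau$ transcendental over $K_x$, and let $u'$ be the corresponding point. Then $\dim(u'/x)\geq1$. The prime divisors $D_u$ and $D_{u'}$ are distinct, and both contain $[x_1],\ldots,[x_{k-1}]$. Hence $\dim(\xi_k/u,u')\leq(k-1)(n-1)$. On the other hand, $\dim(\xi_k/u)=(k-1)n$ by Lemma~\ref{lem:span}. So
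\[
\dim(u'/u)\;=\;\dim(\xi_k/u)+\dim(u'/\xi_k,u)-\dim(\xi_k/u,u')\;\geq\;k .
\]
Thus $u$ and $u'$ are independent generic points of $\mathcal C$. The line through them lies in $\mathcal C$, and therefore $\mathcal C$ is linear.
\end{proof}

For a generic point $w$ of $\PP(U)$, let $\Pi_w$ be the span of $\hat D_w$. We now bound $N$ by a count in the style of Castelnuovo.

\begin{lemma}\label{lem:count}
We have $s_k=N$. The space $\Pi_u$ has codimension $k+1$ in $V$, and $\Pi_u+\Pi_{u'}$ is a hyperplane.
\end{lemma}

\begin{proof}
The point $z_k$ lies in $\Pi_u\cap\Pi_{u'}$. By \eqref{eq:bz} and Lemma~\ref{lem:linear}, we have $\dim(z_k,u,u')\geq s_{k-1}+2=s_k$. Since $\dim(u,u')=2k$, it follows that
\begin{equation}\label{eq:meet}
\dim(\Pi_u\cap\Pi_{u'})\;\geq\;\dim(z_k/u,u')\;\geq\;s_k-2k\;=\;\dim\Pi_u-k .
\end{equation}
Choose conjugates $(w_1,\eta_1),(w_2,\eta_2),(w_3,\eta_3)$ of $(u',\xi_k)$ over $u$ that are independent over $u$. Then $u,w_1,w_2,w_3$ are independent generic points of $\PP(U)$. Let $e_m$ be the codimension in $\Pi_u$ of
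\[
G_m\;=\;\Pi_u\cap(\Pi_{w_1}+\cdots+\Pi_{w_m}).
\]
By \eqref{eq:meet} we have $e_1\leq k$. The $k-1$ points in $\eta_{m+1}$ lie in $G_{m+1}$. They are independent generic points of $\hat D_u$ over $(u,w_1,\ldots,w_m)$, and $G_m$ is defined over this tuple. As $\hat D_u$ spans $\Pi_u$, we get $e_{m+1}\leq\max\{0,e_m-(k-1)\}$. Thus $e_2\leq1$ and $e_3=0$.

Let $d_m=\dim(\Pi_{w_1}+\cdots+\Pi_{w_m})$. By symmetry, $d_{m+1}-d_m=e_m$ for $m=1,2$. The equation $e_3=0$ says that $\hat D_u\subseteq\Pi_{w_1}+\Pi_{w_2}+\Pi_{w_3}$. Since $D_u$ is not defined over $(w_1,w_2,w_3)$, fact (G4) gives $d_3=N+1$. We conclude that
\[
s_k+1\;\leq\;N+1\;=\;d_3\;\leq\;d_2+1\;\leq\;d_1+k+1\;=\;s_k+1 .
\]
So equality holds throughout.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:growth}]
Let $H_u$ be the space of linear forms that vanish on $\Pi_u$. It has dimension $k+1$. Let $h\in H_u$ be an equation of $\Pi_u+\Pi_{u'}$. The divisor $D_{u'}$ is a component of $X\cap\{h=0\}$, so $u'$ is algebraic over $[h]$. Hence $\dim([h]/u)\geq k$, which means that $[h]$ is generic in $\PP(H_u)$ over $u$.

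The space $H_u$ defines a rational map $\psi:\tilde X\dashrightarrow\PP^k$. If its image were a curve, then $D_{u'}$ would be a component of a fibre of $\psi$. This would give $\dim(u'/u)\leq1<k$. So the image has dimension at least two. For such a map, the preimage of a generic hyperplane, taken outside the base locus, is irreducible in every characteristic \cite[Th\'eor\`eme 6.3]{Jou}. Therefore each component of $\dv(h)$ other than $D_{u'}$ lies in the base locus of $H_u$, and so it is defined over $u$. An automorphism that exchanges $u$ and $u'$ fixes $[h]$. Using (G2), we find
\[
\dv(h)\;=\;R+qD_u+qD_{u'},
\]
where $q\geq1$ is an integer and $R$ is an effective divisor defined over $K$.

The rational section $\rho=h/(uu')^q$ of $\mathcal O_{\tilde X}(1)$ has divisor $R+2qD_0$. After rescaling, it is defined over $K$. The condition that $\rho\,(ww')^q$ be a linear form is closed in $(w,w')\in\PP(U)^2$, and it holds at the generic point. So it holds for all $w,w'\in U$. Let $U^{[q]}$ be the span of the $q$th powers of the elements of $U$. The linear forms in $\rho\, u^qU^{[q]}$ vanish on $D_u$, and they include the generic element $h$ of $H_u$. Hence
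\begin{equation}\label{eq:Hu}
H_u\;=\;\rho\,u^q\,U^{[q]}\qquad\text{and}\qquad\dim U^{[q]}\;=\;k+1 .
\end{equation}

Let $W\subseteq V^*$ be the span of all forms $\rho\,(ww')^q$. It is defined over $K$ and it contains $H_u$. So its annihilator $W^\perp$ lies in $\Pi_u$, and Lemma~\ref{lem:span} gives $z+W^\perp\subseteq S_k$. This means that $W^\perp\subseteq\Vx(S_k)=0$. Thus $W=V^*$.

We claim that $q=1$. If $p>0$ and $p$ divides $q$, then all ratios of elements of $W$ are $p$th powers in $K(X)$. This is impossible, since these ratios generate $K(X)$. Hence $q\neq0$ in $K$. The term of $(w+\epsilon w')^q$ that is linear in $\epsilon$ now shows that $w^{q-1}U\subseteq U^{[q]}$. By \eqref{eq:Hu}, equality holds for every nonzero $w\in U$. Let $w,w'\in U$ be linearly independent. Multiplication by $(w/w')^{q-1}$ preserves the finite-dimensional space $U$, so this function is algebraic over $K$ and hence constant. This forces $q=1$.

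Let $u_0,\ldots,u_k$ be a basis of $U$, and put $M=(\rho\,u_iu_j)$. The entries of $M$ span $V^*$. Thus $M$ identifies $X$ with $\nu_2(Y)$, where $Y\subseteq\PP^k$ is the image of $(u_0:\cdots:u_k)$. Since $Y$ spans $\PP^k$, the matrix $M$ is invertible at a sum of $k+1$ general points of $\hat X$. This proves \eqref{eq:goal}, and so $X\simeq\nu_2(Y)$ also over the original field.

The determinant of $M$ has degree $k+1$ and vanishes on the hypersurface $S_k$. It remains to see that no nonzero form $g$ of degree at most $k$ vanishes on $S_k$. Each monomial of $g(y_1+\cdots+y_m)$ involves at most $k$ of the vectors $y_i$. By inclusion--exclusion, $g(y_1+\cdots+y_m)$ is an integer combination of the values $g(\sum_{i\in I}y_i)$ with $|I|\leq k$. So if $g$ vanishes on $S_k$, then it vanishes on every $S_m$, and hence on $V$. Therefore $S_k=\{\det M=0\}$.
\end{proof}

\section{Defective Surfaces}

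To specialize Theorem~\ref{thm:growth} to surfaces we need Castelnuovo's bound for quadrics. We recall its proof, because the uniform position principle is not available when $p>0$. Let $h_Y$ denote the Hilbert function of $Y$.

\begin{lemma}\label{lem:cast}
If a surface $Y$ spans $\PP^k$, then $h_Y(2)\geq3k$, with equality if and only if $\deg Y=k-1$.
\end{lemma}

\begin{proof}
A general hyperplane section $C$ of $Y$ is an integral curve that spans $\PP^{k-1}$. A general hyperplane section $Z$ of $C$ consists of $\deg Y$ distinct points that span $\PP^{k-2}$. We have
\[
h_Y(2)\;\geq\;h_Y(1)+h_C(1)+h_Z(2)\;=\;2k+1+h_Z(2).
\]
The Hilbert function of a finite set increases strictly until it reaches the number of points. So $h_Z(2)\geq k-1$, with equality only if $\deg Y=k-1$. Conversely, surfaces of minimal degree are arithmetically Cohen--Macaulay \cite{EH}, and for them the displayed inequality is an equality.
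\end{proof}

\begin{proposition}\label{prop:surfaces}
Let $X\subset\PP^N$ be a surface that is defective, and let $k_0$ be the smallest integer for which it is $k_0$-defective. Put $A=\Vx(S_{k_0})$. Then $s_{k_0}=3k_0-1$, and one of the following holds.
\begin{enumerate}
\item[(a)] The projection of $X$ from $\PP(A)$ is a curve, $\dim A=k_0-1$, and for all $k\geq k_0$ we have $s_k=\min\{N+1,\,\dim A+2k\}$.
\item[(b)] We have $A=0$ and $N=3k_0-1$, and $X\simeq\nu_2(Y)$ for a surface $Y$ of degree $k_0-1$ that spans $\PP^{k_0}$.
\end{enumerate}
\end{proposition}

\begin{proof}
We have $k_0\geq2$, $s_{k_0-1}=3k_0-3$ and $s_{k_0}<\min\{3k_0,N+1\}$. Lemma~\ref{lem:pal} gives $s_{k_0}=3k_0-1$, so Theorem~\ref{thm:growth} applies. Suppose that $\bar X$ is a curve. For $k\geq k_0$ the vertex of $S_k$ contains $A$, so $S_k$ is the preimage of the $k$th secant cone of $\bar X$. Since curves are not defective, we get the formula for $s_k$ in (a). For $k=k_0$ it yields $\dim A=k_0-1$.

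Otherwise $\bar X\simeq\nu_2(Y)$ for a surface $Y$ that spans $\PP^{k_0}$, and $\Sec_{k_0}(\bar X)$ is a hypersurface. Then $3k_0-1=\dim A+h_Y(2)-1$, and Lemma~\ref{lem:cast} gives (b).
\end{proof}

\begin{proof}[Proof of the first part of Theorem~\ref{thm:main}]
If $X$ is not $k$-defective, then equality holds in \eqref{eq:bound}. So let $X$ be $k$-defective, and let $k_0\leq k$ be as in Proposition~\ref{prop:surfaces}. In case (a) we have $r\geq N-\dim A$. Hence $s_k\geq\min\{N+1,N-r+2k\}$, and equality holds in \eqref{eq:bound}. In case (b) the cone $S_{k_0}$ is a hypersurface, so $S_{k_0+1}=V$. Thus $k=k_0$, and we are in the exceptional case of the theorem.

Conversely, let $X=\nu_2(Y)$, where $Y$ has degree $k-1$ and spans $\PP^k$. Then $N=3k-1$ by Lemma~\ref{lem:cast}. The determinant vanishes on $S_k$ but not on $V$, so $X$ is $k$-defective. Suppose that $X$ projects onto a curve that spans $\PP^r$. A general hyperplane section $C$ of $Y$ dominates this curve, and $\nu_2(C)$ has degree $2k-2$. Hence $r\leq2k-2$. Case (a) would require $r\geq N-k_0+1\geq2k$. So case (b) holds, with $k_0=k$. We record that
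\begin{equation}\label{eq:veronese}
s_j=3j\ \text{ for } j<k,\qquad s_k=3k-1,\qquad\Vx(S_k)=0 .
\end{equation}
In particular, $\dim\Sec_k(X)=3k-2$.
\end{proof}

The theorem determines the generic rank with respect to any surface. The smallest $k$ with $\Sec_k(X)=\PP^N$ equals $\max\{\lceil (N+1)/3\rceil,\lceil (r+1)/2\rceil\}$, except for the surfaces $\nu_2(Y)$ above, where it is larger by one. For monomial surfaces the dimension formula becomes combinatorial, and it does not involve $p$.

\begin{corollary}\label{cor:toric}
Let $\mathcal A\subset\mathbb Z^2$ be a set of $m$ points, not all on a line, and let $\ell$ be the largest number of collinear points in $\mathcal A$. Let $X_{\mathcal A}\subset\PP^{m-1}$ be the surface parametrized by the monomials with exponents in $\mathcal A$. If $m\neq3k$, then
\[
\dim\Sec_k(X_{\mathcal A})\;=\;\min\{\,m,\;3k,\;m-\ell+2k\,\}-1 .
\]
\end{corollary}

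\begin{proof}
Projection onto $\ell$ collinear exponents shows that $r\geq\ell-1$, so the right side is an upper bound. We may assume that $X_{\mathcal A}$ is $k$-defective. Since $m\neq3k$, we are in case (a) of Proposition~\ref{prop:surfaces}. The vertex $A$ is stable under the torus, which acts on the coordinates by distinct characters. So $A$ is a coordinate subspace. The remaining monomials parametrize a curve, so their exponents are collinear. Hence $\dim A\geq m-\ell$, and the bound is attained.
\end{proof}

\begin{example}\label{ex:additive}
Let $p>0$, let $e\geq1$ be prime to $3$, and consider the surface
\[
(1:s:t:s^p:t^p:s^{p^2}:t^{p^2}:\cdots:s^{p^e}:t^{p^e})\quad\text{in }\PP^{2e+2}.
\]
Here $m=2e+3$ and $\ell=e+2$. The number $m-\ell+2k$ is never smaller than both $m$ and $3k$. By Corollary~\ref{cor:toric}, the $k$th secant variety has dimension $\min\{2e+2,3k-1\}$ for all $k$. However, the two partial derivatives of the parametrization are constant vectors. So $k$ general tangent planes span a space of dimension at most $k+1$.
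\end{example}

\section{Towards Defective Threefolds}

Let $p>0$ and let $q$ be a power of $p$. For a vector or matrix $y$, we write $y^{(q)}$ for the result of raising each entry to the power $q$. Suppose that a cone in $V_0\oplus V_1$ is stable under scaling each summand separately. Its image under the additive bijection $(v_0,v_1)\mapsto(v_0,v_1^{(q)})$ is again a cone, with the same secant dimensions. In general the degree changes. By Proposition~\ref{prop:surfaces}, this operation creates no new type of defective surface. In dimension three it does create new types.

Fix $k\geq2$ and a surface $Y$ of degree $k-1$ that spans $\PP^k$. Let $V_0$ be the span of the matrices $yy^T$ with $y\in\hat Y$, and let $V_1=K^{k+1}$. We have $\dim V_0=3k$. We define $X_q\subset\PP(V_0\oplus V_1)=\PP^{4k}$ by the parametrization
\[
(y,t)\;\mapsto\;\bigl(\,yy^T,\;t\,y^{(q)}\bigr)\qquad\text{for } y\in\hat Y,\ t\in K .
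\]

\begin{proposition}\label{prop:threefold}
The threefold $X_q$ spans $\PP^{4k}$ and has degree $(k-1)(q^2+2q+4)$. It is $k$-defective but not $(k-1)$-defective, and the vertex of $\Sec_k(X_q)$ is empty.
\end{proposition}

\begin{proof}
The cone over $X_q$ is stable under scaling $V_1$, and its projections span $V_0$ and $V_1$. So it spans their sum. The parametrization extends to a morphism from the $\PP^1$-bundle $\PP(\mathcal O_Y(2)\oplus\mathcal O_Y(q))$, given by sections of the tautological line bundle. This morphism is birational onto $X_q$, because $[y]$ can be read off from $yy^T$. The tautological class has top self-intersection $(4+2q+q^2)\deg Y$.

Let $S_j$ and $S_j'$ be the secant cones of $X_q$ and $\nu_2(Y)$. The projection $S_j\to S'_j$ is dominant. For $j\leq k$, its fibre over a general point $\sum_{i\leq j}y_iy_i^T$ contains the $j$-dimensional span of the vectors $y_i^{(q)}$. By \eqref{eq:veronese}, this gives $\dim S_j=4j$ for $j<k$.

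Every point $(Q,w)$ of $S_k$ satisfies the closed condition
\begin{equation}\label{eq:rank}
\operatorname{rank}\,\bigl(\,Q^{(q)}\;\big|\;w\,\bigr)\;\leq\;k .
\end{equation}
A general matrix $Q=\sum_{i\leq k}y_iy_i^T$ in $S_k'$ has rank $k$. By \eqref{eq:rank}, the fibre over $Q$ is exactly the span of $y_1^{(q)},\ldots,y_k^{(q)}$. Hence $\dim S_k=(3k-1)+k<4k$, and $X_q$ is $k$-defective.

Finally, let $(a_0,a_1)\in\Vx(S_k)$. Then $a_0\in\Vx(S_k')$, so $a_0=0$ by \eqref{eq:veronese}. It follows that $a_1$ lies in the span of $y_1^{(q)},\ldots,y_k^{(q)}$ for any $k$ general points $y_i$ of $\hat Y$. For $k+1$ general points, the vectors $y_i^{(q)}$ form a basis of $V_1$, and $a_1$ lies on all its coordinate hyperplanes. So $a_1=0$.
\end{proof}

\begin{proof}[Proof of the second part of Theorem~\ref{thm:main}]
The existence statement is Proposition~\ref{prop:threefold}. For the comparison we use the complex classification, which is \cite{Sco} for $k=2$ and \cite[Theorem 0.1]{CC2} for $k\geq3$. The index $k$ in \cite{CC2} is our $k-1$, and only the cases (10)--(13) there occur in $\PP^{4k}$. For a threefold that spans $\PP^{4k}$ and is $k$-defective but not $(k-1)$-defective, these results leave two possibilities. Either it lies in a cone over a curve or a surface, in such a way that its $k$th secant variety is a cone too. Or it is a projection of $\nu_2(Z)$, where $Z\subseteq\PP^{k+1}$ is a threefold of degree $k-1$. In the second case its degree is at most $8(k-1)$.
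\end{proof}

\begin{example}
Let $k=2$, so that $Y=\PP^2$. Then $X_q\subset\PP^8$ is a threefold of degree $q^2+2q+4$ whose secant variety has dimension six. For $q=1$ it is the projection of $\nu_2(\PP^3)$ from one of its points. This has degree seven and is on Scorza's list. For $q=p=2$ the degree is already twelve.
\end{example}

For a threefold with $s_k=s_{k-1}+3$, the entry loci are curves and $\pi_j(X)$ can be a surface. The proof of Lemma~\ref{lem:proj} then no longer shows that $\pi_j$ contracts them, so our method does not settle the following question.

\begin{problem}
Classify the defective threefolds in characteristic $p>0$. Can the threefolds in Theorem~\ref{thm:main}(2) be chosen to be smooth?
\end{problem}

\end{document}
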